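# Harmonic morphisms from four-manifolds to surfaces are locally holomorphic for a smooth almost Hermitian structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every harmonic morphism from a smooth Riemannian 4-manifold to a surface is, near every point, holomorphic for a $C^\infty$ almost Hermitian structure. More precisely, the two structures defined at regular points extend smoothly off two disjoint discrete sets. Makki and Ville obtained a continuous structure when the critical point is isolated or the manifold is closed. We also characterise all maps to a surface that are locally holomorphic for smooth almost Hermitian structures, and describe their critical sets and fibres.

## 1. Introduction

Let $(M^4,g)$ be a connected $C^\infty$ Riemannian manifold and $N$ a Riemann surface. Call a smooth map $F:M\to N$ *admissible* if, in local holomorphic coordinates on $N$,

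$$g(dF,dF)=0,\qquad |\Delta F|\le C|dF|\ \text{ locally on }M. \tag{1}$$

Here $g$ is extended complex bilinearly, so the first condition is horizontal weak conformality. Harmonic morphisms are the case $\Delta F=0$ [BW].

Let $\mathcal C=\{dF=0\}$ be the critical set. If $M$ is oriented, $F$ is holomorphic on $M\setminus\mathcal C$ for exactly one positive almost Hermitian structure $J_+$ and one negative one $J_-$. The problem is to extend one of them across a given critical point.

### Previous results

For harmonic morphisms from Einstein manifolds, Wood [Wo] proved that one of $J_\pm$ is integrable, and Ville [Vi] extended it across all critical points.

For general metrics, the best result I know is due to Makki and Ville [MV]. It gives a *continuous* extension of one of $J_\pm$ near a critical point $p$ of a harmonic morphism, provided that $p$ is isolated in $\mathcal C$ or $M$ is closed. For closed $M$ they deduce that singular fibres are branched minimal surfaces. They expected these hypotheses to be unnecessary. They also sought a local bound on one of $|\nabla J_\pm|$, but obtained only a bound on the product of the vertical derivatives. Singular fibres in Burel's examples on $S^4$ were later studied in [MSV].

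### New results

**Theorem A.** *Let $M$ be oriented and let $F$ be a nonconstant admissible map, for instance a harmonic morphism. There are disjoint closed discrete sets $S_+,S_-\subset\mathcal C$ such that $J_\pm$ extends to a $C^\infty$ almost Hermitian structure on $M\setminus S_\pm$. At a point of $S_\pm$, every orthogonal complex structure of the corresponding orientation is a limit value of $J_\pm$.*

This removes both hypotheses of [MV], improves continuity to smoothness, and bounds all derivatives of one of $J_\pm$ near each point. The exceptional sets cannot be avoided. In Burel's examples both are nonempty, since $S^4$ has no almost complex structure.

**Corollary B.** *A smooth map $M^4\to N$ is holomorphic near every point for some smooth almost Hermitian structure if and only if it is admissible.*

**Corollary C.** *In the setting of Theorem A:*

1. *A point $p$ lies outside $S_+\cup S_-$ if and only if $F-F(p)=\pi^k$ near $p$, for some $k\ge1$ and some smooth submersion $\pi$ to $\mathbb C$.*
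2. *Locally, each fibre is a finite union of branched pseudoholomorphic discs, and $\mathcal C$ is such a union or a point. Each compact subset of $M$ carries only finitely many critical values.*
3. *If $F$ is a harmonic morphism, every fibre is a branched minimal surface.*

**Theorem D.** *If $g$ and $F$ are real-analytic, then $g(dF,dF)=0$ alone implies that $F$ is locally holomorphic for a real-analytic almost Hermitian structure.*

### Method

The argument of [MV] uses the bound $|dF|\ge c\,\mathrm{dist}(\cdot,p)^{k-1}$ at a point of order $k$ (their Lemma 1). This bound fails for $z^2+w^3$, and its failure is the main difficulty. We use no result from [MV].

Section 3 shows by commutative algebra that one of $J_\pm$ extends as a formal power series. Section 4 is a unique continuation argument showing that $J_\pm$ follows its formal model. Section 5 gives smoothness.

Some techniques are borrowed. Level sets of pseudoholomorphic maps are used in [RT1, Ca], although those results require a smooth almost complex structure on the domain, which is what we must construct. The observation that almost all level sets have the same boundary comes from [ABO]. The $L^2/\log L$ and $\log\log$ estimates are in the spirit of [IS, MaV]. Section 5 adapts Simon's scaling method [Si].

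## 2. Preliminaries

We work locally, with $F$ complex-valued, admissible and nonconstant. The *order* of $F$ at $p$ is the vanishing order of $F-F(p)$. It is finite by (1) and Aronszajn's unique continuation theorem [Ar], so $\mathcal C$ is nowhere dense. The leading Taylor term of $F-F(p)$ is the *symbol*. We write $O(|x|^\infty)$ for a quantity that is $O(|x|^j)$ for every $j$.

### Frames

Take a positive orthonormal frame and put $Z=\frac12(e_1-ie_2)$ and $W=\frac12(e_3-ie_4)$. The equation $g(dF,dF)=0$ says that

$$\mathcal M_F=\begin{pmatrix}ZF&WF\\ \bar WF&-\bar ZF\end{pmatrix}$$

has determinant zero. At a regular point write $\mathcal M_F=ab^T$ with $a,b\in\mathbb C^2\setminus0$, and set

$$\mu=[a]=a_2/a_1\in\mathbb P^1,\qquad \nu=[b]=b_2/b_1\in\mathbb P^1.$$

Then $\operatorname{grad}F=2\xi(a,b)$, where

$$\xi(a,b)=a_1b_1\bar Z+a_2b_1W+a_1b_2\bar W-a_2b_2Z .$$

The null planes $\Pi^+_{[a]}=\xi(a,\mathbb C^2)$ and $\Pi^-_{[b]}=\xi(\mathbb C^2,b)$ are the $(0,1)$-spaces of the positive and negative orthogonal complex structures. Thus $\mu$ represents $J_+$ and $\nu$ represents $J_-$.

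A change of positive frame acts on $a$ and $b$ by independent elements of $SU(2)$. We call a constant change a *rotation*. Reversing the orientation exchanges $\mu$ and $\nu$.

**Lemma 1.**

(a) *The field $X=\operatorname{grad}F$ satisfies $\nabla_XX=0$, and $\nabla^jF(X,\dots,X)=0$ for all $j\ge1$.*

(b) *On the regular points of any compact set, $|d\mu(Y)|\le C|Y|$ for $Y\in\Pi^-_\nu$, and $|d\nu(Y)|\le C|Y|$ for $Y\in\Pi^+_\mu$. Here $\mathbb P^1$ has the round metric. If $F$ is harmonic on flat $\mathbb R^4$ and the frame is constant, then $C=0$.*

*Proof.* (a) We have $\nabla_XX=\frac12\operatorname{grad}g(X,X)=0$ and $XF=0$. Hence $\nabla^jF(X,\dots,X)=X^jF=0$.

(b) Rotate so that $\mu=\nu=0$ at the given point, and put $A=ZF$. Then $\bar WF=\mu A$, and $\bar ZF=-\mu\nu A$ vanishes to second order. At the point,

$$A\,\bar Z\mu=\bar Z\bar WF=\bar W\bar ZF+O(|A|)=O(|A|),$$
$$A\,W\mu=W\bar WF=\tfrac14\Delta F-Z\bar ZF+O(|A|)=O(|A|).$$

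The errors vanish in the flat harmonic case. The proof for $\nu$ is symmetric. ∎

The next lemma is essentially due to Wood [Wo].

**Lemma 2.** *If $Q:\mathbb R^4\to\mathbb C$ is a nonconstant polynomial harmonic morphism, then $\mu_Q$ or $\nu_Q$ is constant. So $Q$ is holomorphic for a constant orthogonal complex structure.*

*Proof.* After a rotation, $\mu$ and $\nu$ are rational functions on $\mathbb C^4$. The fields $X_1=\bar Z+\mu W$ and $X_2=\bar W-\mu Z$ annihilate $Q$ and $\nu$. The fields $Y_1=\bar Z+\nu\bar W$ and $Y_2=W-\nu Z$ annihilate $Q$ and $\mu$.

So $\xi=X_1+\nu X_2=Y_1+\mu Y_2$ annihilates $\mu$ and $\nu$, and $[\xi,X_2]=-(X_2\mu)Y_2$. Applying this to $\nu$ gives $(X_2\mu)(Y_2\nu)=0$.

By symmetry assume $X_2\mu\equiv0$. Then also $X_1\mu\equiv0$, so $Q$ is constant on the affine plane $x+\Pi^+_{\mu(x)}$ for generic $x\in\mathbb C^4$. Two such planes with different values of $\mu$ intersect. Since $Q$ is nonconstant, $\mu$ is constant. ∎

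### Blow-ups

Work in a compact coordinate neighbourhood on which $F$ has order at most $k$. For $r\le1$ put

$$\mathcal N(x,r)=\max_{0\le j<k}r^j|\partial^j\mathcal M_F(x)|\ \ge\ C^{-1}r^{k-1}.$$

Let $x_n\to x$ and $r_n\to0$. By Taylor's theorem, a subsequence of

$$y\mapsto \frac{F(x_n+r_ny)-F(x_n)}{r_n\,\mathcal N(x_n,r_n)}$$

converges in $C^\infty_{\rm loc}$ to a nonconstant polynomial $Q$. We call $Q$ a *blow-up at $(x_n,r_n)$*. By (1), it is a harmonic morphism for the constant metric $g(x)$, so Lemma 2 applies to it.

In particular, the symbol $P$ at a point $p$ of order $k$ is holomorphic. If $P=P(z,w)$, then $P(\xi(a,b))=a_2^kP(-b_2,b_1)$. So in every frame

$$P(\xi(a,b))=P_+(a)P_-(b) \tag{2}$$

for nonzero binary forms $P_\pm$. Let $E_\pm\subset\mathbb P^1$ be their finite zero sets. Lemma 1(a) with $j=k$ shows that

$$\text{every limit value of }(\mu,\nu)\text{ at }p\text{ lies in }(E_+\times\mathbb P^1)\cup(\mathbb P^1\times E_-). \tag{3}$$

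If $k\ge2$ and $v$ is a real vector with $P(v)\ne0$, then $\partial_v^{k-1}F$ is a submersion near $p$ that vanishes at all points of order $k$. Hence $\mathcal C$ lies in countably many smooth surfaces.

**Lemma 3.** *Let $f(x,c)$ be a smooth complex function near $0\in\mathbb R^4\times\mathbb C$. Suppose the leading term of $f(\cdot,0)$ at $0$ is nonconstant and holomorphic for a linear complex structure. Then there are a ball $B$ about $0$ and a constant $C$ such that, for all small $c$, every countably 2-rectifiable subset of $B\cap\{f(\cdot,c)=0\}$ has area at most $C$.*

*Proof.* On a generic complex line the leading term is a nonzero multiple of $z^d$. Its real and imaginary parts then have no common nonzero zero in the complexification of that real 2-plane. This property holds on an open set of real 2-planes.

If $\pi:\mathbb R^4\to\mathbb R^2$ is the projection along such a plane, the germ $(x,c)\mapsto(f(x,c),\pi(x),c)$ has a finite-dimensional local algebra. Such a germ has a bounded number of preimages of each point near the origin [GG, Ch. VII, §2]. Choose six such projections whose area forms span $\Lambda^2(\mathbb R^4)^*$, and apply the area formula. ∎

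## 3. The formal dichotomy

Fix a critical point $p$ of order $k$. Use normal coordinates with $p=0$, and assume $F(0)=0$. The ring $\mathcal R=\mathbb C[[x_1,\dots,x_4]]$ is factorial. So the Taylor series of $\mathcal M_F$ factors, uniquely up to units, as

$$\mathcal M_F=h\,\phi\,\psi^T,\qquad h\in\mathcal R,\quad \phi,\psi\in\mathcal R^2,\quad \gcd(\phi_1,\phi_2)=\gcd(\psi_1,\psi_2)=1 .$$

**Definition.** We put $p\in S_+$ if $\phi(0)=0$, and $p\in S_-$ if $\psi(0)=0$. These conditions do not depend on the frame or the coordinates.

**Proposition 4.**

(a) *Each minimal prime of $(\phi_1,\phi_2)$ is the ideal of a linear plane $\Pi^-_s\subset T_pM\otimes\mathbb C$. Each minimal prime of $(\psi_1,\psi_2)$ is the ideal of a plane $\Pi^+_s$.*

(b) *$S_+\cap S_-=\emptyset$.*

*Proof.* All objects in this proof are Taylor series.

(a) Suppose $\phi(0)=0$, and let $\mathfrak p$ be a minimal prime of $(\phi_1,\phi_2)$. It has height 2. Rotate so that $\infty\notin E_\pm$. Then $P(Z)\ne0$, so $A=ZF=h\phi_1\psi_1\neq0$. In the fraction field put

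$$\mu=\phi_2/\phi_1,\qquad \nu=\psi_2/\psi_1,\qquad \xi=X/(2A)=\bar Z+\mu W+\nu\bar W-\mu\nu Z .$$

Lemma 1(a) gives $\nabla_\xi\xi=-(\xi A/A)\,\xi$. The $\bar Z$, $W$ and $\bar W$ components of this equation show that

$$\xi A/A,\ \ \xi\mu,\ \ \xi\nu\ \in\ \mathcal R[\mu,\nu]. \tag{4}$$

The identity $\nabla^kF(\xi,\dots,\xi)=0$ is a polynomial equation for $\nu$ over $\mathcal R[\mu]$. Its leading coefficient is $\gamma(\mu)$, where $\gamma\in\mathcal R[t]$ and

$$\gamma|_{x=0}=k!\,P_+(1,t)P_-(0,1)\ne0 .$$

So $\mathcal S=\mathcal T[\nu]$ is finite over $\mathcal T=\mathcal R[\mu,1/\gamma(\mu)]$. By (4), the derivation $\xi$ preserves $\mathcal S$ and $A\mathcal S$.

By Gauss's lemma, $\mathcal R[\mu]\cong\mathcal R[t]/(\phi_1t-\phi_2)$. Hence $\mathfrak p\mathcal T$ is a prime of height one, with quotient $(\mathcal R/\mathfrak p)[t,1/\gamma]$. Choose a prime $\mathfrak q\subset\mathcal S$ lying over it. Then $\mathfrak q$ has height one and contains $A$, so it is minimal over $A\mathcal S$.

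We claim that $\xi\mathfrak q\subset\mathfrak q$. For $f\in\mathfrak q$ there are $u\notin\mathfrak q$ and $n\ge1$ with $uf^n\in A\mathcal S$. Applying $\xi^n$ gives $n!\,u(\xi f)^n\in\mathfrak q$, which proves the claim. Since $\nabla_\xi\xi\in\mathcal S\xi$, induction on $j$ gives

$$\nabla^jf(\xi,\dots,\xi)\in\mathfrak q\qquad(f\in\mathfrak p,\ j\ge0). \tag{5}$$

Let $t\in\mathbb C\setminus E_+$. The evaluation $x\mapsto0$, $\mu\mapsto t$ on $\mathcal T/\mathfrak p\mathcal T$ extends to the integral extension $\mathcal S/\mathfrak q$. Let $s$ be the image of $\nu$. The equation for $\nu$ and (2) give $s\in E_-$.

Because the coordinates are normal, (5) says that every homogeneous part of every $f\in\mathfrak p$ vanishes at the vector $\xi((1,t),(1,s))$. Some $s\in E_-$ occurs for infinitely many $t$. For that $s$, the prime $\mathfrak p$ is contained in the ideal of $\Pi^-_s$. Both have height 2, so they are equal. The proof for $\psi$ is symmetric.

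(b) Suppose $\phi(0)=\psi(0)=0$. By (a), the ideals $(\phi_1,\phi_2)$ and $(\psi_1,\psi_2)$ have no minimal prime in common. After a generic rotation, therefore:

- $\psi_1$ lies in no minimal prime of $(\phi_1,\phi_2)$;
- $\phi_1$ lies in no minimal prime of $(\psi_1,\psi_2)$;
- $P(Z)\ne0$.

Reducing $\nabla^kF(\xi(\phi,\psi),\dots,\xi(\phi,\psi))=0$ modulo $(\phi_1,\psi_1)$ gives $(\phi_2\psi_2)^k\in(\phi_1,\psi_1)$.

By Krull's theorem, the proper ideal $(\phi_1,\psi_1)$ lies in a prime of height at most 2. This prime contains $\phi_2$ or $\psi_2$. It is thus a minimal prime of $(\phi_1,\phi_2)$ containing $\psi_1$, or a minimal prime of $(\psi_1,\psi_2)$ containing $\phi_1$. Both are excluded. ∎

### The formal model

By Borel's lemma, choose a smooth $\tilde\phi$ with Taylor series $\phi$. The planes $\Pi^-_s$ are null, so Proposition 4(a) gives $(\sum x_i^2)^\ell\in(\phi_1,\phi_2)$ for some $\ell\ge0$. Hence $|\tilde\phi|\ge C^{-1}|x|^{2\ell}$ near $0$.

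So $\tilde\mu=[\tilde\phi]$ is smooth on a punctured ball, and also at $0$ if $p\notin S_+$. The row $(\tilde\phi_2,-\tilde\phi_1)\mathcal M_F$ has zero Taylor series. Therefore

$$|d\tilde\mu|\le C|x|^{-2\ell},\qquad |dF|\cdot\mathrm{dist}(\mu,\tilde\mu)=O(|x|^\infty). \tag{6}$$

Together with $\mathcal N(x,r)\ge C^{-1}r^{k-1}$, this gives the following.

**(∗)** *Suppose $0\ne x_n\to0$ and $\tilde\mu(x_n)\to c_0$, and put $R_n=|x_n|^{2\ell+2}$. Then every blow-up $Q$ at $(x_n,R_n)$ has $\mu_Q\equiv c_0$. In particular, $c_0$ is a limit value of $\mu$ at $p$.*

**Lemma 5.** *If $p\in S_+$, every point of $\mathbb P^1$ is a limit value of $\mu$ at $p$.*

*Proof.* The limit set is closed, so it suffices to treat a point outside $E_+$. Rotate so that this point is $\infty$, and so that $\infty\notin E_-$.

The leading term of $\phi_1$ is nonconstant and divides the nonzero holomorphic binary form $ZP$. So it is a product of complex linear forms. It has nonzero winding number on a small circle linking one of its zero lines, away from the origin. By rescaling, $\tilde\phi_1$ has zeros $x_n\ne0$ tending to $0$. Now apply (∗). ∎

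## 4. Unique continuation

**Proposition 6.** *$\mathrm{dist}(\mu(x),\tilde\mu(x))\to0$ as $x\to p$ through regular points.*

Suppose not. Then there are regular points $x_n\to0$ with $\tilde\mu(x_n)\to c_0$ and $\mu(x_n)\to c_1\ne c_0$. Let $R_n$ be as in (∗).

We will find level surfaces of $\mu$ with area at least a fixed multiple of $R_n^2$ in a region where $F=O(R_n^\infty)$. We will then show that this is impossible. The area of a subset $E$ of a surface is written $|E|$.

### Step 1. A blow-up with nonconstant $\mu$

Let $H_{n,j}$ be the degree $j$ Taylor term of $\mathcal M_F$ at $x_n$. As $r$ increases from $0$ to $R_n$, the maximum defining $\mathcal N(x_n,r)$ is attained successively at indices $0=j_0<\dots<j_q$. Let $r_{n,i}\le R_n$ be the radius at which $j_{i-1}$ and $j_i$ both attain it.

Pass to a subsequence so that the indices are fixed, $H_{n,j_i}/|H_{n,j_i}|\to H_i$, and the blow-ups $Q_i$ at $(x_n,r_{n,i})$ exist.

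The columns of $H_0$ lie in the line $c_1\subset\mathbb C^2$. By (∗), those of $H_q$ lie in the line $c_0$. Nonzero multiples of $H_{i-1}$ and $H_i$ are homogeneous parts of $\mathcal M_{Q_i}$. If every $\mu_{Q_i}$ were constant, we would get $c_0=c_1$.

So there is a blow-up $Q$ at $(x_n,\rho_n)$, with $\rho_n\le R_n$, for which $\mu_Q$ is nonconstant. By (∗), $\rho_n/R_n\to0$. By Lemma 2, $\nu_Q$ is constant and $\mu_Q$ is a quotient of holomorphic polynomials.

Choose a regular point $y_0$ of $Q$ at which $\mu_Q$ is a submersion and $\mu_Q(y_0)\notin E_+\cup\{c_0\}$. Rotate so that $\mu_Q(y_0)=0$ and $\nu_Q=0$.

### Step 2. The level surfaces

Let $D$ be a small disc about $0$ whose closure misses $E_+\cup\{c_0\}$. Take $\epsilon>0$ small, and then a small ball $B$ about $p$. By (3), the set

$$G=\{x\in B\setminus\mathcal C:\ \mu\in D,\ |\nu|<\epsilon\}$$

is open and closed in $\{x\in B\setminus\mathcal C:\mu\in D\}$. On $G$, the structure $J_-$ is uniformly close to a constant structure. Let $\omega$ be the constant Kähler form of the latter, and orient $B$ by it.

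For almost every $c\in D$, the set $\Gamma_c=G\cap\mu^{-1}(c)$ is an oriented surface, properly embedded in $B\setminus\mathcal C$. By Step 1, if $D$ is small enough, then for large $n$ and all $c\in D$,

$$|\Gamma_c\cap B(x_n,C\rho_n)|\ge C^{-1}\rho_n^2 . \tag{7}$$

Fix $[b]\notin E_-$ and put $L_c=\xi((1,c),b)$. The function $L_cF$ vanishes on $\Gamma_c\cup\mathcal C$. The leading term of $L_0F$ is $L_0P$, which is nonzero by (2). Apply Lemma 3 to $L_cF$ and to $F-t$. After shrinking $D$ and $B$,

$$|\Gamma_c|\le C,\qquad \mathcal H^2(\mathcal C\cap B)\le C,\qquad |\Sigma_t|\le C,\quad\text{where }\Sigma_t=B\cap F^{-1}(t). \tag{8}$$

We also arrange that $|F|\le e^{-1}$ on $B$, and that some $k$-th directional derivative of $\operatorname{Re}F$ has no zero on $\bar B$. The one-variable sublevel estimate then gives $\mathrm{vol}(B\cap\{|F|<s\})\le Cs^{1/k}$. So $|F|^{-1/(2k)}\in L^1(B)$.

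By Lemma 1(b), the $(0,1)$-part of $d\mu$ with respect to $J_-$ is bounded on $G$. Hence the coarea Jacobian $\mathcal J\mu$ satisfies $|d\mu|^2\le C(\mathcal J\mu+1)$. With (8), this gives $d\mu\in L^2(G)$.

Put $\delta=\min(1,|d\mu|^{-1})$. By the same bound, an oriented orthonormal basis $v_1,v_2$ of $T\Gamma_c$ satisfies $|v_2-J_-v_1|\le C\delta$.

Let $dA$ be the area form of $\mathbb C$. For a complex function $f$ we have the identity

$$|df(v_2)-i\,df(v_1)|^2=|df(v_1)|^2+|df(v_2)|^2-2f^*dA(v_1,v_2).$$

Write $d^\Gamma$ and $d^\Sigma$ for tangential differentials, and identify 2-forms on oriented surfaces with their densities. We obtain

$$\omega\ge\tfrac12-C\delta^2,\qquad |d^\Gamma F|^2\le2F^*dA+C\delta^2|dF|^2\qquad\text{on }\Gamma_c, \tag{9}$$

$$|d^\Sigma\mu|^2\le2\mu^*dA+C\qquad\text{on the }J_-\text{-complex curves }\Sigma_t\cap G. \tag{10}$$

Fix $\chi\in C_c^\infty(D)$ with $\chi\ge0$ and $\int\chi\,dA=1$. Regard $c$ as random with law $\chi\,dA$, and write $\mathbb E$ for expectation. The coarea formula gives

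$$\mathbb E\int_{\Gamma_c}f\delta^2\le C\int_Bf\qquad(f\ge0). \tag{11}$$

We use the following form of the isoperimetric inequality. If $L$ is an integer rectifiable 1-current of finite mass with no boundary in an open ball, and $\beta$ is a compactly supported 1-form there, then

$$|L(\beta)|\le C\,\mathbf M(L)^2\sup|d\beta| . \tag{12}$$

To see this, restrict to a slightly smaller ball and decompose $L$ into loops and arcs [Fe, 4.2.25]. Close the arcs along the sphere and take cones.

### Step 3. Almost every $\Gamma_c$ has no boundary in $B$

**(i) The boundary does not depend on $c$.** The set $\mathcal C\cap B$ has finite $\mathcal H^2$-measure, hence zero 2-capacity [EG, §4.7].

Let $\beta$ and $\alpha$ be test 1-forms on $B$ and $D$ respectively. Choose cutoffs $0\le\zeta_j\le1$ that vanish near $\mathcal C\cap\operatorname{supp}\beta$, with $\zeta_j\to1$ a.e. and $\|d\zeta_j\|_{L^2}\to0$. Since $d\mu\in L^2(G)$, integration by parts with these cutoffs gives

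$$\int_G\mu^*d\alpha\wedge d\beta=0 .$$

So $c\mapsto\int_{\Gamma_c}d\beta$ has zero distributional derivative. Using a countable dense set of forms $\beta$, we get $\partial\Gamma_c=\mathcal B$ for almost every $c$, where $\mathcal B$ is a fixed current supported in $\mathcal C$.

**(ii) An integrability estimate.** Let $K=F(\mathcal C\cap\bar B)$, a compact set. Apply Sard's theorem to $\operatorname{Re}F$, $\operatorname{Im}F$ and $|F-t|^2$. It shows that $K$ misses almost every horizontal line, almost every vertical line, and almost every circle about any given point. In particular $K$ is a null set.

Fix a concentric ball $B'\Subset B$, and $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B'$. Extend $\chi(\mu)$ by zero outside $G$. Then $\Xi=\chi(\mu)\,\mu^*dA$ is smooth and closed on $B\setminus\mathcal C$. For $t\notin K$ define

$$\mathsf n(t)=C_0+\int_{\Sigma_t}\zeta^2\,\Xi,\qquad \mathsf m(t)=\int_{\Sigma_t}\chi(\mu)\frac{|d\mu|^2}{|dF|^2},\qquad \sigma(t)=\int_{\Sigma_t}\zeta\,\chi(\mu)\frac{|d^\Sigma\mu|\,|d\mu|}{|dF|}.$$

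The coarea formula gives $\mathsf m\in L^1(\mathbb C)$. By (8) and (10), we can choose $C_0$ so that

$$2\mathsf n\ge1+\int_{\Sigma_t}\zeta^2\chi(\mu)|d^\Sigma\mu|^2 .$$

The function $\mathsf n$ is smooth off $K$, and $d\mathsf n$ is the fibre integral of $d(\zeta^2)\wedge\Xi$. Each term of that integral has a factor $d\mu$ or $d\bar\mu$ evaluated on a vector tangent to the fibre. So, by Cauchy–Schwarz,

$$|d\mathsf n|\le C\sigma\le C\sqrt{\mathsf n\,\mathsf m}.$$

Almost all lines parallel to the axes miss $K$. It follows that $\sqrt{\mathsf n}-\sqrt{C_0}$ is a compactly supported function in $W^{1,2}(\mathbb C)$. By Trudinger's inequality, $e^{\kappa\mathsf n}\in L^1_{\rm loc}$ for some $\kappa>0$.

Where $\kappa\mathsf n\le2\log(e+\sigma)$ we have $\sigma^2/\log(e+\sigma)\le C\mathsf m$. Elsewhere $\sigma^2\le e^{\kappa\mathsf n}$. Hence $\sigma^2/\log(e+\sigma)\in L^1(\mathbb C)$.

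The Hardy–Littlewood maximal function $\sigma^*$ satisfies $|\{\sigma^*>\Lambda\}|\le C\Lambda^{-1}\int_{\sigma>\Lambda/2}\sigma$. By Fubini,

$$\int_e^\infty\Lambda^2|\{\sigma^*>\Lambda\}|\,\frac{d\Lambda}{\Lambda\log\Lambda}<\infty .$$

So $\liminf_{\Lambda\to\infty}\Lambda^2|\{\sigma^*>\Lambda\}|=0$. Given $\eta>0$, we can therefore find $\Lambda\ge1$ and a bounded open set $U\supset K\cup\{\sigma^*>\Lambda\}$ with $\Lambda^2|U|<\eta$.

**(iii) A covering argument.** Put $d(t)=\mathrm{dist}(t,\mathbb C\setminus U)$. By Vitali's lemma, choose finitely many $t_i\in K$, with $d_i=d(t_i)$, so that the discs of radius $d_i/100$ about them are disjoint and those of radius $d_i/10$ cover $K$. Then $\sum d_i^2\le C|U|$.

Since $\sigma^*\le\Lambda$ outside $U$, the integral of $\sigma$ over the disc of radius $d_i$ about $t_i$ is at most $C\Lambda d_i^2$. So there is an open disc $D_i$ about $t_i$, with radius in $[d_i/10,d_i/5]$, such that

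$$\partial D_i\cap K=\emptyset,\qquad \int_{\partial D_i}\sigma\le C\Lambda d_i .$$

Each $\bar D_i$ meets a bounded number of the others, all of comparable radius. Thus the disjoint open sets $V_i=D_i\setminus\bigcup_{j<i}\bar D_j$ cover $K$, their boundaries miss $K$, and $\int_{\partial V_i}\sigma\le C\Lambda d_i$.

Split $\mathcal B=\sum\mathcal B_i$, with $\mathcal B_i$ supported in $\mathcal C\cap F^{-1}(V_i)$. For almost every $c$ we have, in $B'$,

$$\partial\big(\Gamma_c\cap F^{-1}(V_i)\big)=\mathcal B_i+L_{i,c},$$

where $L_{i,c}$ is an integer rectifiable 1-current carried by $\Gamma_c\cap F^{-1}(\partial V_i)$. The two terms have disjoint supports, so $\partial L_{i,c}=0$ in $B'$.

Apply the coarea formula on the hypersurface $F^{-1}(\partial V_i)$ and on $F^{-1}(V_i)$. It gives

$$\mathbb E\,\mathbf M(L_{i,c})\le C\int_{\partial V_i}\sigma\le C\Lambda d_i,\qquad \mathbb E\,|\Gamma_c\cap F^{-1}(V_i)|\le C\int_{V_i}\mathsf m .$$

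Let $\beta$ be a test form in $B'$ with $|d\beta|\le1$. By (12),

$$|\mathcal B_i(\beta)|^{1/2}\le|\Gamma_c\cap F^{-1}(V_i)|^{1/2}+C\,\mathbf M(L_{i,c}).$$

The left side does not depend on $c$. Take expectations, square, and sum over $i$:

$$|\mathcal B(\beta)|\le C\int_U\mathsf m+C\Lambda^2|U| .$$

Letting $\eta\to0$ gives $\mathcal B=0$ in $B'$, and hence in $B$.

**Consequence.** Let $E$ be a part of $\Gamma_c$ that is relatively compact in $B$ and whose boundary current has finite mass. Apply (12) to a primitive of $\omega$, cut off outside $B$, and use (9). This gives

$$|E|\le C\,\mathbf M(\partial E)^2+C\int_E\delta^2 . \tag{13}$$

Since $\partial\Gamma_c=0$, the boundaries of the sets $E$ used below are given by slicing.

### Step 4. A lower area bound

Let $\mathcal G_n$ be the event that

$$\int_{\Gamma_c\cap B(x_n,r)}\delta^2\le r^3\qquad\text{for all }r\le R_n .$$

By (11) and Markov's inequality at dyadic radii, $\mathcal G_n$ has probability at least $1-CR_n$.

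For almost every $c\in\mathcal G_n$, (13) shows that $\alpha(r)=|\Gamma_c\cap B(x_n,r)|$ satisfies $\alpha\le C(\alpha')^2+Cr^3$ for almost every $r\le R_n$.

Fix a small $\theta>0$ and take $n$ large. If $\alpha(r)\ge\theta r^2$ and $2r\le R_n$, then $\alpha'\ge C^{-1}\sqrt\theta\,r$ on $[r,2r]$. Hence $\alpha(2r)\ge\theta(2r)^2$. Starting from (7), we obtain $\alpha(R_n)\ge\theta R_n^2/4$.

On $G\cap B(x_n,R_n)$ the distance from $\mu$ to $\tilde\mu$ is bounded below, because $c_0\notin\bar D$. By (6), $|dF|=O(R_n^\infty)$ there.

A complex formal power series without constant term lies in the radical of the ideal of its partial derivatives [HS, §7.1]. So $|F|^j\le C|dF|+O(|x|^\infty)$ for some $j$. Thus $|F|=O(R_n^\infty)$ on $G\cap B(x_n,R_n)$ as well.

Put $u=-\log|F|\ge1$. We have found numbers $T_n$, independent of $c$, such that for large $n$ and almost every $c\in\mathcal G_n$,

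$$|\Gamma_c\cap B(x_n,R_n)\cap\{u\ge T_n\}|\ge\frac\theta4R_n^2,\qquad \frac{T_n}{\log(1/R_n)}\to\infty . \tag{14}$$

### Step 5. A capacity estimate

**Claim.** *Let $\Gamma=\Gamma_c$ have no boundary, and let $B''\Subset B'\Subset B$ be concentric balls. There are $a_0,\kappa,C>0$ with the following property. Let $v:B\to[0,1]$ be Lipschitz, and put $E=\Gamma\cap B'\cap\{v>0\}$. If $|E|\le a_0$ and $\int_E|d^\Gamma v|^2\le\mathcal E$, then*

$$|\Gamma\cap B''\cap\{v=1\}|\le Ce^{-\kappa/\mathcal E}+C\int_E\delta^2 . \tag{15}$$

*Proof.* Fix a small $\eta>0$ and put $q=\lfloor\eta/\mathcal E\rfloor$. We may assume $q\ge1$. Divide $(0,1)$ into $2q$ equal intervals. Among them choose $I_1<\dots<I_q$ with

$$\int_{E\cap\{v\in I_j\}}|d^\Gamma v|^2\le\mathcal E/q .$$

Put $a_j=4^{-j}a_0$. Starting from $E_0=E$, we construct sets $E_j=\Gamma\cap\{|x|<r_j\}\cap\{v>\tau_j\}$.

Suppose $|E_{j-1}|\le a_{j-1}$. By slicing and Cauchy–Schwarz, we can choose

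$$\tau_j\in I_j,\qquad r_j\in\big(r_{j-1}-\sqrt{a_{j-1}/\eta},\ r_{j-1}\big)$$

so that $\mathbf M(\partial E_j)\le C\sqrt{\eta\,a_{j-1}}$. For small $\eta$, (13) gives

$$|E_j|\le a_{j-1}/8+C\int_E\delta^2 .$$

So either $|E_j|\le a_j$ and we continue, or $|E_j|\le2C\int_E\delta^2$ and we stop.

The total loss of radius is at most $2\sqrt{a_0/\eta}$. For small $a_0$, every $E_j$ therefore contains $\Gamma\cap B''\cap\{v=1\}$. After at most $q$ steps we obtain (15). ∎

### Step 6. The contradiction

Let $e_c$ be the push-forward under $u$ of the measure $\delta^2|dF|^2|F|^{-2}\,d\mathcal H^2$ on $\Gamma_c\cap\{F\ne0\}$. By (11), the coarea formula for $F$, and the bound $|\Sigma_t|\le C$, we have $\mathbb E\,e_c\le C\,du$.

Using also (11) and the integrability of $|F|^{-1/(2k)}$, we see that almost surely

$$\int u^{-2}\,de_c<\infty,\qquad \int_{\Gamma_c}\delta^2e^{u/(2k)}<\infty,\qquad |\Gamma_c\cap\{F=0\}|=0. \tag{16}$$

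For a large constant $C_1$ and all large $n$, the event

$$c\in\mathcal G_n\quad\text{and}\quad e_c([1,T_n])\le C_1T_n \tag{17}$$

has probability at least $\frac12$. So with probability at least $\frac12$ it occurs for infinitely many $n$. Fix such a $c$ outside all the null sets above. Restrict to those $n$, and write $\Gamma=\Gamma_c$.

Let $f$ be a Lipschitz function that vanishes on $[T,\infty)$ and is smooth with $f'<0$ on $[1,T]$. For a cutoff $\zeta\in C_c^\infty(B)$, apply $\partial\Gamma=0$ to the form $\zeta^2f(u)\,d\arg F$. We have

$$d\big(f(u)\,d\arg F\big)=|f'(u)|\,|F|^{-2}F^*dA .$$

Both $|d^\Gamma u|$ and $|d^\Gamma\arg F|$ are at most $|d^\Gamma F|/|F|$. So (9) and Cauchy–Schwarz give

$$\int_\Gamma\zeta^2|f'(u)|\,|d^\Gamma u|^2\le C\int_{\Gamma\cap\{u<T\}}|d\zeta|^2\frac{f(u)^2}{|f'(u)|}+C\int|f'|\,de_c . \tag{18}$$

First take $f=(1/u-1/T)_+$ and let $T\to\infty$. By (8) and (16), $d^\Gamma\log u$ is square integrable on $\Gamma\cap B'$ for each $B'\Subset B$.

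Apply (15) with $v$ the truncation of $2\log u/\log T-1$ to $[0,1]$. We may take $\mathcal E=C/\log^2T$, and $|E|\to0$ as $T\to\infty$. With (16) we get

$$|\Gamma\cap B''\cap\{u\ge T\}|\le Ce^{-\kappa\log^2T}+Ce^{-\sqrt T/(2k)} .$$

Thus $u\in L^2(\Gamma\cap B'')$ for every $B''\Subset B$.

Now take $f=(1-u/T_n)_++(1/u-1/T_n)_+$. For $u<T_n$ we have $|f'|=T_n^{-1}+u^{-2}$ and $f^2/|f'|\le4u^2$. By (16) and (17), the right side of (18) is bounded independently of $n$. So

$$\int_{\Gamma\cap B'\cap\{u<T_n\}}|d^\Gamma u|^2\le CT_n .$$

Apply (15) to the truncation of $2u/T_n-1$, with $\mathcal E=C/T_n$. For some $\kappa>0$ this gives

$$|\Gamma\cap B''\cap\{u\ge T_n\}|\le Ce^{-\kappa T_n}.$$

This contradicts (14) and proves Proposition 6. ∎

## 5. A division lemma

Let $\Omega\subset\mathbb R^4$ be open, and let $a:\Omega\to\mathbb C^2$ be smooth, with finite vanishing order at every point. In this section "order" means vanishing order.

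A *rescaling sequence* is a sequence $a_n(y)=\lambda_na(x_n+r_ny)$ that converges in $C^\infty_{\rm loc}(\mathbb R^4)$ to a nonzero limit, where $\lambda_n>0$, $r_n\to0$, and the $x_n$ lie in a compact subset of $\Omega$.

**Proposition 7.** *Assume that the limit of every rescaling sequence is a polynomial map, holomorphic for some linear complex structure. Let $b:\Omega\to\mathbb C^2$ be smooth. Suppose that at every point the Taylor series of $b$ is a scalar formal series times that of $a$. Then $b=fa$ for some $f\in C^\infty(\Omega)$.*

*Proof.* **Part 1: an a priori estimate.** We prove the following by induction on $d$.

> $(\mathrm E_d)$ Let $a_n\to a_\infty$ be a rescaling sequence, and let $U$ be a bounded open set on which $a_\infty$ has order at most $d$. If $f_n\in C^\infty(U)$ and $f_na_n$ is bounded in $C^\infty_{\rm loc}(U)$, then so is $f_n$.

The case $d=0$ is clear. Assume $(\mathrm E_{d-1})$. Suppose $(\mathrm E_d)$ fails, and let $m\ge0$ be least such that $\partial^mf_n$ is not locally bounded. Choose a ball $B\Subset U$ inside which this happens.

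Let $y_n$ maximise $\mathrm{dist}(y,\partial B)^{m+d}|\partial^mf_n(y)|$ over $B$. Put $\rho_n=\mathrm{dist}(y_n,\partial B)$ and $M_n=|\partial^mf_n(y_n)|$. Along a subsequence,

$$M_n\rho_n^{m+d}\to\infty,\qquad |\partial^mf_n|\le CM_n\ \text{ on }B(y_n,\rho_n/2).$$

Let $v_n$ be $f_n$ minus its Taylor terms of degree less than $m$ at $y_n$. By the minimality of $m$, the products $v_na_n$ are bounded in $C^\infty(\bar B)$. Also $\max_{j\le d}|\partial^ja_n(y_n)|$ is bounded below. Put

$$s_n=\max_{j<d}|\partial^ja_n(y_n)|^{1/(d-j)} .$$

If $s_n=0$, the degree $m+d$ term of $v_na_n$ at $y_n$ is the product of the degree $m$ term of $v_n$ and the degree $d$ term of $a_n$. This forces $M_n\le C$. So $s_n>0$ for large $n$.

Choose $t_n=o(\rho_n)$ with $M_nt_n^{m+d}\to\infty$. Set

$$\varepsilon_n=\min(s_n,t_n),\qquad N_n=\max_{j\le d}\varepsilon_n^j|\partial^ja_n(y_n)|\ge C^{-1}\varepsilon_n^d,$$

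$$\tilde a_n(y)=\frac{a_n(y_n+\varepsilon_ny)}{N_n},\qquad \tilde v_n(y)=\frac{v_n(y_n+\varepsilon_ny)}{M_n\varepsilon_n^m}.$$

Along a subsequence, $\tilde a_n$ is a rescaling sequence whose limit $\tilde a$ has degree at most $d$. Since $\varepsilon_n\le s_n$, the order of $\tilde a$ at $0$ is less than $d$.

Along a further subsequence, $\tilde v_n\to\tilde v$ weak-$*$ in $W^{m,\infty}_{\rm loc}(\mathbb R^4)$, with $|\tilde v|\le C|y|^m$. On compact sets,

$$|\partial^j(\tilde v_n\tilde a_n)|\le C_j\,\varepsilon_n^{\,j-m-d}/M_n . \tag{19}$$

The products $\tilde v_n\tilde a_n$ are locally bounded, and their derivatives of order at least $m+d$ tend to zero. So they are bounded in $C^\infty_{\rm loc}$, and $\tilde v\tilde a$ is a polynomial of degree less than $m+d$.

By $(\mathrm E_{d-1})$, the convergence of $\tilde v_n$ is smooth wherever $\tilde a$ has order less than $d$. In particular $|\partial^m\tilde v(0)|=1$. We reach a contradiction by showing that $\tilde v=0$.

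If $\varepsilon_n=t_n$ infinitely often, this follows from (19) with $j=0$. Otherwise $\varepsilon_n=s_n\to0$, and $\tilde a$ has degree exactly $d$. There are two cases.

- *$\tilde a$ has order $d$ at some point $y_*$.* Let $T$ consist of the Taylor terms of $\tilde v$ at $y_*$ of degree less than $m$. Then $(\tilde v-T)\tilde a$ is a polynomial of degree less than $m+d$ and is $O(|y-y_*|^{m+d})$. So it vanishes, and $\tilde v=T$.
- *$\tilde a$ has order less than $d$ everywhere.* Then $\tilde v$ is smooth. Since $\tilde a$ is holomorphic, $\tilde a\,\bar\partial^\alpha\tilde v=\bar\partial^\alpha(\tilde v\tilde a)=0$ for large $|\alpha|$. So $\tilde v$ is polyharmonic with polynomial growth, and is therefore a polynomial. Its degree is less than $m$, because $\deg\tilde a=d$.

In both cases $\tilde v$ is a polynomial of degree less than $m$ with $|\tilde v|\le C|y|^m$. Hence $\tilde v=0$, which proves $(\mathrm E_d)$.

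**Part 2: smoothness.** We show by induction on $d$ that $f$ exists and is smooth on the open set where $a$ has order at most $d$. The case $d=0$ is clear.

Let $Y$ be the relatively closed subset where the order equals $d\ge1$. By induction, $f$ is smooth off $Y$. Fix $m$ and consider points $x_n\notin Y$ converging to a point of $Y$. Let $y_n\in Y$ be nearest to $x_n$, and put $r_n=|x_n-y_n|$.

Let $T_n$ be the part of degree less than $m$ of the formal quotient of $b$ by $a$ at $y_n$. The leading term of $a$ at $y_n$ is bounded below. Solving degree by degree therefore shows that $T_n$ has bounded coefficients. So $b-T_na$ is bounded in $C^\infty_{\rm loc}$, and it vanishes to order at least $m+d$ at $y_n$.

Along a subsequence, $(\mathrm E_d)$ now applies on the unit ball to

$$a_n(y)=r_n^{-d}a(x_n+r_ny),\qquad f_n(y)=r_n^{-m}(f-T_n)(x_n+r_ny).$$

It bounds $\partial^mf_n(0)=\partial^mf(x_n)$. Thus every derivative of $f$ is bounded near each point of $Y$.

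The leading terms of $a$ are holomorphic. As in Section 2, it follows that $Y$ lies locally in a smooth surface. Every derivative of $f$ is therefore locally Lipschitz, and $f$ extends smoothly across $Y$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Proposition 4 gives $S_+\cap S_-=\emptyset$, and Lemma 5 gives the statement on limit values. By symmetry it remains to treat $J_+$.

Let $p\in\mathcal C$. By Proposition 6, $\mu$ is uniformly close to $\tilde\mu$ on the regular points of a small ball about $p$. At any $q\ne p$ in this ball, $\tilde\mu$ is continuous. So the limit values of $\mu$ at $q$ do not fill $\mathbb P^1$, and $q\notin S_+$ by Lemma 5. Hence $S_+$ is closed and discrete.

Now let $p\in\mathcal C\setminus S_+$, and rotate so that $\tilde\mu(p)=0$. Choose a neighbourhood $\Omega$ of $p$ that misses $S_+$ and on whose regular points $|\mu|\le1$. Let $a$ and $b$ be the first and second rows of $\mathcal M_F$. Then $b=\mu a$ at regular points, so $|b|\le|a|$.

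We check the hypotheses of Proposition 7. At a critical point $q\in\Omega$, the formal factor $\phi$ satisfies $\phi(q)\ne0$. By Proposition 6 at $q$, we have $[\phi(q)]=\lim_{x\to q}\mu(x)\ne\infty$. So $\phi_1$ is a unit, and $b$ is formally a multiple of $a$ at $q$.

Since $|b|\le|a|$, the limit of any rescaling sequence of $a$ is a multiple of the first row of $\mathcal M_Q$ for some blow-up $Q$. That row is holomorphic by Lemma 2.

Proposition 7 now shows that $\mu$ extends smoothly to $\Omega$. ∎

**Proof of Corollary B.** The constant case is trivial. If $F$ is admissible and nonconstant, apply Theorem A on an oriented ball. The equation $dF\circ J_\pm=i\,dF$ extends by continuity.

Conversely, suppose $dF\circ J=i\,dF$ with $J$ smooth and orthogonal. Then $J\operatorname{grad}F=-i\operatorname{grad}F$, so $g(dF,dF)=0$. Take the divergence of this equation. The Hessian term on the left vanishes because $J$ is skew. This leaves $|\Delta F|\le C|\nabla J||dF|$. ∎

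**Proof of Corollary C.** (1) At regular points, $\frac12(1+J_+J_-)$ is the orthogonal projection onto $\ker dF$. So $\ker dF$ extends to a smooth plane field on $M\setminus(S_+\cup S_-)$.

By continuity, this field is integrable, $F$ is constant on its leaves, and the complex structure induced by $J_+$ on its normal bundle is invariant along the leaves. The local leaf space is therefore a Riemann surface, on which $F$ induces a nonconstant holomorphic function. In a suitable coordinate $\pi$ on it, $F-F(p)=\pi^k$.

Conversely, any such submersion $\pi$ is horizontally conformal, and its two structures extend $J_\pm$.

(2) Away from $S_+\cup S_-$ this follows from (1). Let $p\in S_+\cup S_-$, and let $J$ be the one of $J_\pm$ that is smooth near $p$.

In a small punctured ball, the fibre through $p$ and the set $\mathcal C$ are properly embedded $J$-holomorphic curves, by (1). The second may be empty. The first accumulates at $p$, by the winding argument of Lemma 5 applied to the symbol. Both have finite area by Lemma 3. They define cycles in the whole ball, since a flat 1-chain supported at a point is zero [Fe, 4.1.20].

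An integral cycle with positively oriented $J$-complex tangent planes in an almost complex 4-manifold is locally a finite sum of branched $J$-holomorphic discs ([RT2], together with the local compatible symplectic forms of [Le]; see also [DSS]). This gives the local descriptions.

The map $F$ is constant on each disc in $\mathcal C$. So each point has a neighbourhood carrying at most one critical value.

(3) If $F$ is harmonic, then $\pi$ is harmonic where $\pi\ne0$, and hence everywhere. Its fibres are minimal by the theorem of Baird and Eells [BW]. So the discs in (2) are conformal, and they are minimal away from isolated points. By continuity they are branched minimal immersions. ∎

**Proof of Theorem D.** Assume $F$ is nonconstant and let $p$ be a critical point. The symbol at $p$ is a horizontally weakly conformal polynomial map to $\mathbb R^2$. Every such polynomial is harmonic [ABB], so (2) holds by Lemma 2.

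The proof of Proposition 4 uses only (2) and Lemma 1(a), and the latter uses only $g(dF,dF)=0$. We may therefore choose the orientation and an analytic frame so that $\phi_1(0)\ne0$.

The second row of $\mathcal M_F$ is then the formal series $\phi_2/\phi_1$ times the first. A formal power series that is a quotient of convergent series is convergent. So $\mu$ extends analytically across $p$. ∎
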